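\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\title{A Harish-Chandra--Itzykson--Zuber Integral for Every $\beta$}
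\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, for every size $N$ and every $\beta>0$, a random doubly stochastic matrix $M$ such that the multivariate Bessel function $\BB_\beta(x,y)$ is the expectation of $\exp(y^{\tp}Mx)$ for all $x,y\in\CC^N$. The matrix is built from random transpositions, and takes the place of the squared moduli of the entries of a Haar-distributed matrix. We show that it has Dirichlet rows and columns, satisfies Gaussian concentration, and obeys a version of Borel's limit theorem. The same construction writes Dunkl's intertwining operator as an average of linear substitutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Harish-Chandra--Itzykson--Zuber integral}
Let $X$ and $Y$ be diagonal matrices with entries $x=(x_1,\dots,x_N)$ and $y=(y_1,\dots,y_N)$, and let $U$ be a Haar-distributed orthogonal $(\beta=1)$, unitary $(\beta=2)$ or quaternionic unitary $(\beta=4)$ matrix. The \textbf{Harish-Chandra--Itzykson--Zuber (HCIZ) integral}~\cite{HC,IZ} is the average of $\exp\operatorname{Re}\tr(YUXU^*)$, that is,
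\begin{equation}\label{eq:HCIZ}
\BB_\beta(x,y)\,=\,\EE\,\exp\Big(\sum_{i,j=1}^N y_i\,|U_{ij}|^2\,x_j\Big),\qquad \beta\in\{1,2,4\}.
\end{equation}
It occurs (i) in harmonic analysis as a spherical function; (ii) in physics as the coupling between the spectra of a two-matrix model; (iii) in probability as the main factor of the transition density of Dyson's Brownian motion; and (iv) in representation theory as a scaling limit of characters and zonal polynomials.

In~\eqref{eq:HCIZ} the group is seen only through the matrix $(|U_{ij}|^2)$. This matrix is \textbf{doubly stochastic}: its entries are non-negative, and each row and each column sums to one. Its law depends on neither $x$ nor $y$, and the exponent is bilinear.

\subsection{Multivariate Bessel functions}
The left hand side of~\eqref{eq:HCIZ} has a standard continuation to all $\beta>0$. This is the \textbf{multivariate Bessel function} of type $A$,
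\begin{equation}\label{eq:Jack}
\BB_\beta(x,y)\,=\,\sum_{\ell(\lambda)\leq N}\frac{C_\lambda(x)\,C_\lambda(y)}{|\lambda|!\;C_\lambda(1,\dots,1)},
\end{equation}
where the $C_\lambda$ are the Jack polynomials of parameter $2/\beta$, normalised so that $\sum_{|\lambda|=n}C_\lambda(x)=(x_1+\dots+x_N)^n$. It is the symmetrisation of the \textbf{Dunkl kernel}, a joint eigenfunction of commuting differential-difference operators~\cite{Dunkl89,Dunkl91,Opdam,BF}.

The right hand side of~\eqref{eq:HCIZ} has no such obvious continuation, since there is no group to integrate over. Berg\`ere and Eynard~\cite{BE} extend the integral and some of its moments to general $\beta$ by means of differential equations. Edelman~\cite{Edelman} proposes to compute with a formal ``ghost'' Haar matrix.

\subsection{Integral formulas at general $\beta$}
Several positive integral formulas are available once one of the two arguments is fixed. R\"osler~\cite{Rosler99} proved, for every finite reflection group, that for each real $x$ the Dunkl kernel is the Laplace transform in $y$ of some probability measure $\mu_x$. In type $A$, the corresponding measure for $\BB_\beta$ is given by an integral over Gelfand--Tsetlin patterns with top row $x$~\cite{OO,GK,Amri,Sawyer}. In these formulas the measure changes with $x$, and the exponent is not bilinear.

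Bilinear formulas were found in special cases. When one argument has a single non-zero entry, the function is an integral against a Dirichlet distribution; see Xu~\cite{Xu}. This also covers $N=2$. The closest predecessor of the present work is that of Dunkl~\cite{Dunkl95}, who treated $N=3$ and $\beta\geq1$ by an integral over a compact set of matrices derived from $U(3)$. He later gave a related formula for the group $B_2$~\cite{Dunkl07}.

\subsection{Main objectives}
The problem that we address is the following.

\begin{ques}\label{ques:main}
Given $N$ and $\beta>0$, is there a random doubly stochastic $N\times N$ matrix $M$ such that $\BB_\beta(x,y)=\EE\exp(y^{\tp}Mx)$ for all $x$ and $y$?
\end{ques}

To our knowledge, the answer was not known for any $N\geq4$ and $\beta\notin\{1,2,4\}$. We show that it is always affirmative.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $N\geq2$ and $\beta>0$. Start from a uniformly random permutation matrix $w(0)$, and let each pair of rows be exchanged at rate $\beta/2$. If $w(t)$ is the matrix at time $t$, then
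\[
M\,=\,\int_0^\infty e^{-t}\,w(t)\,dt
\]
is doubly stochastic, and for all $x,y\in\CC^N$ we have
\[
\BB_\beta(x,y)\,=\,\EE\,\exp\Big(\sum_{i,j=1}^N y_i\,M_{ij}\,x_j\Big).
\]
If $w(0)$ is the identity instead, the same expectation is the Dunkl kernel.
\end{thm*}

Once $M$ is available, it is natural to ask how far the analogy with Haar measure goes.

\begin{ques}\label{ques:haar}
Which of the classical properties of $(|U_{ij}|^2)$ are shared by $M$?
\end{ques}

We prove that the law of $M$ is invariant under transposition and under permutations of rows and columns (Proposition~\ref{prop:symmetry}), and that its rows and columns are Dirichlet distributed (Proposition~\ref{prop:dirichlet}). Its linear statistics are sub-Gaussian on the scale $(\beta N)^{-1/2}$ (Theorem~\ref{thm:concentration}). As $N\to\infty$, any fixed block of $\beta NM$ converges to an array of independent $\chi^2_\beta$ variables (Theorem~\ref{thm:borel}).

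The analogy has limits. For $N\geq3$ and $\beta\in\{1,2,4\}$, the law of $M$ differs from that of $(|U_{ij}|^2)$, although the two give the same integral. We also do not construct a $\beta$-deformation of $U$ itself, and we make no claim about the positivity conjecture for $\beta$-addition of spectra~\cite{GM}.

\subsection{The role of the radial equation}
The Dunkl kernel is defined by $N$ equations whose coefficients $1/(x_i-x_j)$ depend on $x$ and take both signs. We use just one combination of them, the one that differentiates along the ray through $x$. In it all the denominators cancel, and what remains is the generator of the random transposition walk.

This combination is classical. Together with the associated Markov semigroup, it underlies Dunkl's degree-by-degree construction of the intertwining operator~\cite{Dunkl90,Dunkl91}, which was developed further by Maslouhi and Youssfi~\cite{MY}. Differential equations along rays were used by de Jeu~\cite{deJeu} and by R\"osler and de Jeu~\cite{RdJ} to estimate the kernel. Our contribution is to solve the equation pathwise, by the Feynman--Kac principle. Because the jump rates involve neither $x$ nor $y$, a single random path serves for all values of the arguments, and this is the origin of the bilinear formula.

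\subsection{Layout of the paper}
Section~\ref{sec:radial} recalls the Dunkl kernel and puts the radial equation in integral form. In Section~\ref{sec:family} we define $M$, answer Question~\ref{ques:main}, and examine several degenerations. Section~\ref{sec:haar} is devoted to Question~\ref{ques:haar}, with one proof deferred to Appendix~\ref{app:borel}. Section~\ref{sec:groups} records the form that the result takes for other reflection groups.

\section{The radial equation}\label{sec:radial}

\subsection{Dunkl operators}
We fix $N\geq2$ and $\beta>0$, and write
\[
\theta=\frac\beta2,\qquad \gamma=\theta\binom N2 .
\]
Elements of the symmetric group $S_N$ are identified with permutation matrices. The transposition of $i$ and $j$ is denoted by $s_{ij}$, and a sum over $\tau$ always runs over the $\binom N2$ transpositions. For $x,y\in\CC^N$ we set $\langle x,y\rangle=\sum_ix_iy_i$.

The \emph{Dunkl operators}~\cite{Dunkl89} are
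\begin{equation}\label{eq:dunkl}
(D_if)(x)\,=\,\frac{\partial f}{\partial x_i}(x)+\theta\sum_{j\neq i}\frac{f(x)-f(s_{ij}x)}{x_i-x_j},\qquad 1\leq i\leq N.
\end{equation}
The only input from their theory that our main theorem requires is the following.

\begin{thm}[\cite{Dunkl91,Opdam,BF}]\label{thm:kernel}
There is a unique entire function $E(x,y)$ on $\CC^N\times\CC^N$ such that
\begin{equation}\label{eq:eigen}
D_iE(\cdot,y)=y_i\,E(\cdot,y)\quad(1\leq i\leq N),\qquad E(0,y)=1.
\end{equation}
The function~\eqref{eq:Jack} is its symmetrisation:
\begin{equation}\label{eq:symmetrise}
\BB_\beta(x,y)\,=\,\frac1{N!}\sum_{\sigma\in S_N}E(\sigma x,y).
\end{equation}
\end{thm}

\subsection{Radial equation}

\begin{prop}\label{prop:radial}
For all $x,y\in\CC^N$,
\begin{equation}\label{eq:radial}
\sum_{i=1}^Nx_i\frac{\partial E}{\partial x_i}(x,y)+\gamma\,E(x,y)-\langle x,y\rangle\,E(x,y)\,=\,\theta\sum_\tau E(\tau x,y).
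\end{equation}
\end{prop}

\begin{proof}
Multiply the $i$-th equation in~\eqref{eq:eigen} by $x_i$ and sum over $i$. For $i<j$, the difference $E(x,y)-E(s_{ij}x,y)$ appears with coefficient
\[
\theta\Big(\frac{x_i}{x_i-x_j}+\frac{x_j}{x_j-x_i}\Big)=\theta .
\]
This gives~\eqref{eq:radial} when the $x_i$ are distinct, and the general case follows by continuity.
\end{proof}

\begin{prop}\textup{(\textbf{One-step relation})}\label{prop:onestep}
Let $\tau$ be a uniformly random transposition, and let $\xi$ be an independent random variable with density $\gamma u^{\gamma-1}$ on $(0,1)$. Then for all $x,y\in\CC^N$,
\begin{equation}\label{eq:onestep}
E(x,y)\,=\,\EE\Big[e^{(1-\xi)\langle x,y\rangle}\,E(\xi\,\tau x,y)\Big].
\end{equation}
\end{prop}

\begin{proof}
Put $g(u)=E(ux,y)$. At the point $ux$, equation~\eqref{eq:radial} reads
\[
ug'(u)+\gamma g(u)-u\langle x,y\rangle g(u)\,=\,\theta\sum_\tau E(u\tau x,y).
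\]
After multiplication by $u^{\gamma-1}e^{(1-u)\langle x,y\rangle}$ this becomes
\[
\frac{d}{du}\Big(u^\gamma e^{(1-u)\langle x,y\rangle}g(u)\Big)\,=\,\theta\,u^{\gamma-1}e^{(1-u)\langle x,y\rangle}\sum_\tau E(u\tau x,y).
\]
We integrate over $(0,1)$. Since $\gamma>0$, the left hand side contributes $g(1)=E(x,y)$. Since $\theta=\gamma/\binom N2$, the right hand side contributes the expectation in~\eqref{eq:onestep}.
\end{proof}

\section{A family of doubly stochastic matrices}\label{sec:family}

We now iterate the one-step relation. We first describe the random object that results, then prove the integral formula, and finally specialise it.

\subsection{Path model}

\begin{defn}\label{def:M}
Let $\tau_1,\tau_2,\dots$ be uniformly random transpositions, let $\xi_1,\xi_2,\dots$ have density $\gamma u^{\gamma-1}$ on $(0,1)$, and let $\sigma$ be uniform in $S_N$, all independently. Set
\[
w_0=I,\qquad w_n=\tau_n\cdots\tau_1,\qquad R_0=1,\qquad R_n=\xi_1\cdots\xi_n .
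\]
We define
\begin{equation}\label{eq:M}
M^\circ\,=\,\sum_{n\geq0}(R_n-R_{n+1})\,w_n,\qquad M\,=\,M^\circ\sigma .
\end{equation}
\end{defn}

The sequence $R_n$ decreases and has mean $(\gamma/(\gamma+1))^n$, so it tends to $0$ almost surely. The coefficients in~\eqref{eq:M} are therefore positive with sum one, and both $M^\circ$ and $M$ are doubly stochastic. Separating the term $n=0$ gives
\begin{equation}\label{eq:perpetuity}
M^\circ\,=\,(1-\xi_1)\,I+\xi_1\,\widetilde M^\circ\,\tau_1,
\end{equation}
where $\widetilde M^\circ$ is a copy of $M^\circ$ independent of $(\xi_1,\tau_1)$.

The definition can be drawn as follows. Take $N$ horizontal levels above the interval $(0,1]$ and start a path on each level at the right end. The paths travel to the left, and at position $R_n$ the two levels selected by $\tau_n$ exchange their paths. Then $M^\circ_{ij}$ is the total length that the path started on level $j$ spends on level $i$.

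\begin{ex}
Let $N=3$, $\tau_1=s_{12}$, $\tau_2=s_{23}$ and $(R_1,R_2,R_3)=(\frac12,\frac15,\frac1{10})$. The paths above $[R_3,1]$ and their contribution to $M^\circ$ are
\[
\begin{tikzpicture}[xscale=0.7,yscale=0.6,baseline=(current bounding box.center)]
\foreach \k in {1,2,3}{
\draw[gray!30,line width=4pt] (0,\k)--(10,\k);
\node[right] at (10,\k) {$\scriptstyle \k$};}
\draw[red,thick,->] (10,1)--(5.1,1)--(4.9,2)--(2.1,2)--(1.9,3)--(1,3);
\draw[blue,thick,->] (10,2)--(5.1,2)--(4.9,1)--(1,1);
\draw[black,thick,->] (10,3)--(2.1,3)--(1.9,2)--(1,2);
\node at (10,0.3) {$\scriptstyle R_0$};
\node at (5,0.3) {$\scriptstyle R_1$};
\node at (2,0.3) {$\scriptstyle R_2$};
\node at (1,0.3) {$\scriptstyle R_3$};
\node at (0,0.3) {$\scriptstyle 0$};
\end{tikzpicture}
\qquad\longmapsto\qquad
\frac1{10}\begin{pmatrix}5&4&0\\3&5&1\\1&0&8\end{pmatrix}.
\]
\end{ex}

\subsection{Continuous time}
The variables $-\log\xi_n$ are exponential with rate $\gamma$, so the points $T_n=-\log R_n$, $n\geq1$, form a Poisson process of rate $\gamma$. Set $T_0=0$ and $w(t)=w_n\sigma$ for $T_n\leq t<T_{n+1}$. Then $w(t)$ is the stationary Markov process on $S_N$ with generator
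\begin{equation}\label{eq:generator}
(\LL f)(w)\,=\,\theta\sum_\tau\big(f(\tau w)-f(w)\big),
\end{equation}
in which each pair of rows is exchanged at rate $\theta$. As $R_n-R_{n+1}$ is the integral of $e^{-t}$ over $[T_n,T_{n+1})$, we have
\begin{equation}\label{eq:continuous}
M\,=\,\int_0^\infty e^{-t}\,w(t)\,dt ,
\end{equation}
which is the description used in the introduction.

Let $J$ be the matrix with all entries $1/N$. Comparing entries shows that $\sum_\tau(\tau-I)=-N(I-J)$. Since $Jw=J$, it follows that, entry by entry,
\begin{equation}\label{eq:eigenfunction}
\LL(w-J)\,=\,-N\theta\,(w-J).
\end{equation}

\subsection{The integral formula}

\begin{thm}\label{thm:main}
For every $N\geq2$, every $\beta>0$ and all $x,y\in\CC^N$,
\begin{equation}\label{eq:main}
E(x,y)\,=\,\EE\,\exp\big(y^{\tp}M^\circ x\big),\qquad
\BB_\beta(x,y)\,=\,\EE\,\exp\big(y^{\tp}Mx\big).
\end{equation}
\end{thm}

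\begin{proof}
For $n\geq0$, consider the random variable
\[
Z_n\,=\,\exp\Big(\sum_{m=0}^{n-1}(R_m-R_{m+1})\langle w_mx,y\rangle\Big)\,E(R_nw_nx,y).
\]
The vectors $w_mx$ and $R_nw_nx$ lie in the closed ball of radius $\|x\|$, and the coefficients $R_m-R_{m+1}$ are positive with sum at most one. Hence $|Z_n|$ is bounded by a constant independent of $n$ and of the randomness.

Write $z=R_nw_nx$. Then
\[
(R_n-R_{n+1})\langle w_nx,y\rangle=(1-\xi_{n+1})\langle z,y\rangle,\qquad R_{n+1}w_{n+1}x=\xi_{n+1}\tau_{n+1}z .
\]
Condition on $(\xi_m,\tau_m)_{m\leq n}$, which determines $z$ and $Z_n$, and apply Proposition~\ref{prop:onestep} at the point $z$. This shows that the conditional expectation of $Z_{n+1}$ is $Z_n$. Consequently $\EE Z_n=Z_0=E(x,y)$ for every $n$.

As $n\to\infty$ we have $R_n\to0$, so $E(R_nw_nx,y)\to E(0,y)=1$ and $Z_n\to\exp\langle M^\circ x,y\rangle$ almost surely. Bounded convergence gives the first identity. The second follows from~\eqref{eq:symmetrise} on replacing $x$ by $\sigma x$ and averaging over $\sigma$.
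\end{proof}

The symmetries of $\BB_\beta$ are already present in the law of $M$.

\begin{prop}\label{prop:symmetry}
For any permutation matrices $P$ and $Q$, the matrices $PMQ$ and $M^{\tp}$ have the same law as $M$.
\end{prop}

\begin{proof}
Let $v_n=w_n\sigma$. The law of this sequence is determined by two facts: $v_0$ is uniform, and $v_nv_{n-1}^{-1}$ is a uniform transposition conditionally on $v_0,\dots,v_{n-1}$. The sequences $Pv_nQ$ and $v_n^{\tp}=v_n^{-1}$ also start uniformly. Their increments are $P\tau_nP^{-1}$ and $v_{n-1}^{-1}\tau_nv_{n-1}$ respectively, and these are again conditionally uniform transpositions. All three sequences are independent of $(R_n)$, so the claim follows from~\eqref{eq:M}.
\end{proof}

\subsection{Degenerations}

\subsubsection{Rank one}
Taking $x$ or $y$ to be a coordinate vector $e_j$ isolates one column or one row.

\begin{prop}\label{prop:dirichlet}
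Each row and each column of $M$ has the Dirichlet distribution with parameters $(\theta,\dots,\theta)$.
\end{prop}

\begin{proof}
The vector $w(t)e_j$ is a coordinate vector that jumps to each of the other $N-1$ coordinate vectors at rate $\theta$. Equivalently, at rate $N\theta$ it is replaced by a uniformly chosen coordinate vector, possibly itself. By~\eqref{eq:continuous}, the column $Me_j$ is distributed as
\[
\sum_{n\geq0}\zeta_1\cdots\zeta_n\,(1-\zeta_{n+1})\,e_{i_n},
\]
where the $\zeta_n$ are $\operatorname{Beta}(N\theta,1)$, the $i_n$ are uniform in $\{1,\dots,N\}$, and all are independent. Sethuraman's stick-breaking theorem~\cite{Sethuraman} states that this sum is Dirichlet with parameters $(\theta,\dots,\theta)$. The statement for rows follows from Proposition~\ref{prop:symmetry}.
\end{proof}

Theorem~\ref{thm:main} thus reduces to the known Dirichlet integral for $\BB_\beta(e_1,y)$; compare~\cite{Xu}.

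\subsubsection{Two variables}
For $N=2$, the matrix $M$ is determined by $M_{11}$, which is $\operatorname{Beta}(\theta,\theta)$ by Proposition~\ref{prop:dirichlet}. With $u=2M_{11}-1$, we obtain
\[
\BB_\beta\big((a,-a),(b,-b)\big)\,=\,\frac{\Gamma(\theta+\frac12)}{\sqrt\pi\,\Gamma(\theta)}\int_{-1}^1e^{2abu}\,(1-u^2)^{\theta-1}\,du ,
\]
which is Poisson's integral for the modified Bessel function.

\subsubsection{Classical values of $\beta$}
For $\beta\in\{1,2,4\}$, comparison of~\eqref{eq:HCIZ} with~\eqref{eq:main} shows that $y^{\tp}Mx$ and $\sum_{i,j}y_i|U_{ij}|^2x_j$ have the same law for each pair of real vectors $x,y$. We shall see in Remark~\ref{rmk:nonunique} that the matrices themselves do not when $N\geq3$.

\begin{ex}
We check the second moments directly. A uniform permutation matrix has mean $J$ and covariances
\[
\Cov(w_{ij},w_{kl})=\frac{1}{N-1}\Big(\delta_{ik}-\frac1N\Big)\Big(\delta_{jl}-\frac1N\Big).
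\]
By~\eqref{eq:eigenfunction}, the covariance between times $s$ and $t$ carries the extra factor $e^{-N\theta|s-t|}$. The integral of this factor against $e^{-s-t}$ is $1/(1+N\theta)$, so
\[
\EE M=J,\qquad \Cov(M_{ij},M_{kl})=\frac{(\delta_{ik}-\frac1N)(\delta_{jl}-\frac1N)}{(N-1)(1+N\theta)} .
\]
At $\beta=2$ this gives $\EE M_{11}^2=\frac{2}{N(N+1)}$ and $\EE M_{11}M_{22}=\frac1{N^2-1}$, the values of $\EE|U_{11}|^4$ and $\EE|U_{11}|^2|U_{22}|^2$ on $U(N)$.
\end{ex}

\section{Comparison with Haar measure}\label{sec:haar}

We turn to Question~\ref{ques:haar}. The results of this section concern the joint law of all the entries of $M$, which contains more information than the function $\BB_\beta$.

\subsection{Density and support}
The doubly stochastic matrices form the Birkhoff polytope, which has dimension $(N-1)^2$ and is the convex hull of $S_N$.

\begin{prop}\label{prop:density}
For every $\beta>0$, the law of $M$ is absolutely continuous with respect to Lebesgue measure on the Birkhoff polytope, and its support is the whole polytope.
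\end{prop}

\begin{proof}
Let $v_m=w_m\sigma$. Summation by parts in~\eqref{eq:M} gives
\begin{equation}\label{eq:parts}
M\,=\,v_0+\sum_{m\geq1}R_m\,(v_m-v_{m-1}).
\end{equation}
Transpositions generate $S_N$, so almost surely there is an $n$ with $\{v_0,\dots,v_n\}=S_N$. We condition on the whole sequence $(v_m)$ and fix such an $n$. This does not change the law of $(R_m)$.

The vector $(R_1,\dots,R_{n+1})$ has the positive density $\gamma^{n+1}r_{n+1}^{\gamma-1}/(r_1\cdots r_n)$ on the set $1>r_1>\dots>r_{n+1}>0$. Hence $(R_1,\dots,R_n)$ still has a density after we condition on $R_{n+1}$ and on $\xi_{n+2},\xi_{n+3},\dots$. By~\eqref{eq:parts}, $M$ is then an affine function of $(R_1,\dots,R_n)$. This affine map is onto the affine hull of $S_N$, because the differences $v_m-v_{m-1}$ with $m\leq n$ span its direction space. A surjective affine map preserves absolute continuity, and so does removing the conditioning.

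For the support, fix any sequence $v_0,\dots,v_n$ that has positive probability and exhausts $S_N$. The vector $p=(R_m-R_{m+1})_{0\leq m\leq n}$ has a positive density on the set where all $p_m>0$ and $\sum p_m<1$. Every entry of $M-\sum_{m\leq n}p_mv_m$ lies between $0$ and $1-\sum p_m$. Thus $M$ comes arbitrarily close to any convex combination of $v_0,\dots,v_n$ with positive probability.
\end{proof}

\begin{rmk}\label{rmk:nonunique}
For $N\geq3$, consider the doubly stochastic matrix
\[
\frac12\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}\oplus I_{N-3}.
\]
The supports of its first two rows meet in exactly one column. It is therefore not of the form $(|U_{ij}|^2)$ for any orthogonal, unitary or quaternionic unitary $U$. Matrices of that form make up a closed set, so by Proposition~\ref{prop:density} the law of $M$ is different from the classical one. In particular, the law sought in Question~\ref{ques:main} need not be unique.
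\end{rmk}

\subsection{Concentration}
Haar measure on the classical groups has Gaussian concentration on the scale $N^{-1/2}$~\cite{GromovMilman}. We prove the analogous bound for linear functions of $M$, using the standard $L^2$ estimate for Feynman--Kac functionals (see for instance~\cite{Wu}). For a real vector $a$, write $\osc(a)=\max_ja_j-\min_ja_j$.

\begin{thm}\label{thm:concentration}
Let $A$ be a real $N\times N$ matrix with rows $A_1,\dots,A_N$. For every $\beta>0$,
\begin{equation}\label{eq:concentration}
\EE\,\exp\tr\big(A^{\tp}(M-J)\big)\,\leq\,\exp\Big(\frac1{\beta N}\sum_{i=1}^N\osc(A_i)^2\Big).
\end{equation}
\end{thm}

\begin{proof}
For a function $f$ on $S_N$, let $\Av f$ be its uniform average, and write $f^\tau(w)=f(\tau w)$ and $\nabla_\tau f=f^\tau-f$. Since $w\mapsto\tau w$ is an involution of $S_N$, we have
\begin{equation}\label{eq:dirichletform}
\Av(f\,\LL g)\,=\,-\frac\theta2\sum_\tau\Av(\nabla_\tau f\,\nabla_\tau g).
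\end{equation}
Define
\[
V(w)=\tr\big(A^{\tp}(w-J)\big),\qquad f_u(w)=\EE\,\exp\Big(u\tr\big(A^{\tp}(M^\circ w-J)\big)\Big).
\]
The function $f_u$ is positive and smooth in $u$, it satisfies $f_0=1$, and the left hand side of~\eqref{eq:concentration} is $\Av f_1$.

We insert~\eqref{eq:perpetuity} into the definition of $f_u$ and substitute $s=u\xi_1$. For $u>0$ this gives
\[
u^\gamma e^{-uV(w)}f_u(w)\,=\,\theta\sum_\tau\int_0^us^{\gamma-1}e^{-sV(w)}f_s(\tau w)\,ds .
\]
Differentiating in $u$, we find $u\,\partial_uf_u=uVf_u+\LL f_u$. Writing $f=f_u$, we deduce
\begin{equation}\label{eq:energy}
\frac u2\,\partial_u\Av(f^2)\,=\,u\Av(Vf^2)+\Av(f\,\LL f).
\end{equation}

By~\eqref{eq:eigenfunction}, $V=-\LL V/(N\theta)$. We apply~\eqref{eq:dirichletform} to both terms on the right of~\eqref{eq:energy}, and use $\nabla_\tau(f^2)=(f+f^\tau)\nabla_\tau f$. The right hand side of~\eqref{eq:energy} then equals
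\[
\sum_\tau\Av\Big(\frac u{2N}\,\nabla_\tau V\,(f+f^\tau)\,\nabla_\tau f-\frac\theta2(\nabla_\tau f)^2\Big).
\]
The inequality $ab-\frac\theta2b^2\leq\frac{a^2}{2\theta}$ bounds this by
\[
\frac{u^2}{8N^2\theta}\sum_\tau\Av\big((\nabla_\tau V)^2(f+f^\tau)^2\big)
\,\leq\,\frac{u^2}{2N^2\theta}\Av\Big(f^2\sum_\tau(\nabla_\tau V)^2\Big).
\]
In the last step we used $(f+f^\tau)^2\leq2f^2+2(f^\tau)^2$ and the invariance of $(\nabla_\tau V)^2$ under $w\mapsto\tau w$.

Left multiplication by $s_{ij}$ changes only rows $i$ and $j$ of $w$, so $|\nabla_{s_{ij}}V|\leq\osc(A_i)+\osc(A_j)$. With $\Omega=\sum_i\osc(A_i)^2$, it follows that $\sum_\tau(\nabla_\tau V)^2\leq2N\Omega$ at every point. Substituting into~\eqref{eq:energy} gives
\[
\partial_u\log\Av(f_u^2)\,\leq\,\frac{2u\,\Omega}{N\theta}.
\]
Hence $\Av(f_1^2)\leq e^{\Omega/(N\theta)}$, and the Cauchy--Schwarz inequality yields $\Av f_1\leq e^{\Omega/(2N\theta)}=e^{\Omega/(\beta N)}$.
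\end{proof}

\begin{cor}
For every $\beta>0$ and all $x,y\in\RR^N$,
\[
0\,\leq\,\log\BB_\beta(x,y)-\frac1N\Big(\sum_ix_i\Big)\Big(\sum_iy_i\Big)\,\leq\,\frac{\osc(x)^2\,\|y\|^2}{\beta N}.
\]
\end{cor}

\begin{proof}
The lower bound is Jensen's inequality applied to Theorem~\ref{thm:main}. The upper bound is Theorem~\ref{thm:concentration} with $A=yx^{\tp}$.
\end{proof}

\subsection{Large dimension}
A theorem going back to Borel says that a fixed block of a large Haar matrix, multiplied by $\sqrt N$, has asymptotically independent Gaussian entries; see~\cite{Jiang}. The squared moduli are then $\chi^2$ variables with $1$, $2$ or $4$ degrees of freedom, up to scale. The matrix $M$ interpolates between these statements. Here $\chi^2_\beta$ denotes the law of twice a Gamma variable of shape $\beta/2$ and scale one.

\begin{thm}\label{thm:borel}
Fix $\beta>0$ and $r\geq1$. As $N\to\infty$, the array $(\beta N M_{ij})_{1\leq i,j\leq r}$ converges in distribution to an array of independent $\chi^2_\beta$ random variables.
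\end{thm}

\begin{proof}
This is proved in Appendix~\ref{app:borel}.
\end{proof}

\subsection{Varying $\beta$}
Changing $\beta$ only changes the speed of the process $w(t)$. All the matrices $M=M_\beta$ can therefore be realised on one probability space, and compared there.

\begin{prop}\label{prop:convex}
Let $0<\beta\leq\beta'$. For every continuous convex function $F$ on the Birkhoff polytope, we have $\EE F(M_{\beta'})\leq\EE F(M_\beta)$.
\end{prop}

\begin{proof}
Let $v(s)$ be the stationary process in which each pair of rows is exchanged at rate one. Let $h_\theta(s)=\theta^{-1}e^{-s/\theta}$ for $s\geq0$, and put
\[
M_\beta(t)\,=\,\int_0^\infty h_\theta(s)\,v(t+s)\,ds .
\]
By~\eqref{eq:continuous} and stationarity, $M_\beta(t)$ has the law of $M_\beta$ for every $t\geq0$.

Set $\theta'=\beta'/2$ and $a=\theta/\theta'\in(0,1]$. The Laplace transform of $h_\theta$ is $1/(1+\theta z)$, and
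\[
\frac1{1+\theta'z}\,=\,\frac1{1+\theta z}\Big(a+\frac{1-a}{1+\theta'z}\Big).
\]
Thus $h_{\theta'}=a\,h_\theta+(1-a)\,h_{\theta'}*h_\theta$, which means that
\[
M_{\beta'}(0)\,=\,a\,M_\beta(0)+(1-a)\int_0^\infty h_{\theta'}(t)\,M_\beta(t)\,dt .
\]
So $M_{\beta'}$ is an average of copies of $M_\beta$, and Jensen's inequality gives the result.
\end{proof}

\section{Reflection groups}\label{sec:groups}

The proof of Theorem~\ref{thm:main} uses nothing about $S_N$ beyond the cancellation in Proposition~\ref{prop:radial}, and that cancellation takes place for any root system. We follow the conventions of~\cite{RoslerSurvey}.

Let $W$ be a finite reflection group on $\RR^N$, with positive roots $\Phi_+$ and reflections $s_\alpha$. Let $k_\alpha\geq0$ be $W$-invariant multiplicities, and assume that $\gamma=\sum_{\alpha\in\Phi_+}k_\alpha$ is positive. The Dunkl operators are now
\[
(D_if)(x)\,=\,\frac{\partial f}{\partial x_i}(x)+\sum_{\alpha\in\Phi_+}k_\alpha\,\alpha_i\,\frac{f(x)-f(s_\alpha x)}{\langle\alpha,x\rangle}.
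\]
By~\cite{Dunkl90,Dunkl91}, there is a unique linear operator $V_k$ on polynomials that preserves homogeneous degree and satisfies $V_k1=1$ and $D_iV_k=V_k\,\partial/\partial x_i$. This is \emph{Dunkl's intertwining operator}. The series
\begin{equation}\label{eq:series}
E(x,y)\,=\,\sum_{n\geq0}\frac1{n!}\,V_k\big(\langle\cdot,y\rangle^n\big)(x)
\end{equation}
defines an entire function that solves~\eqref{eq:eigen}.

\begin{thm}\label{thm:groups}
Define $M^\circ$ as in Definition~\ref{def:M}, with the present value of $\gamma$ and with each $\tau_n$ equal to $s_\alpha$ with probability $k_\alpha/\gamma$. Then $M^\circ$ takes values in the convex hull of $W$, and for every polynomial $f$,
\[
(V_kf)(x)\,=\,\EE\,f(M^\circ x).
\]
\end{thm}

\begin{proof}
Since $\sum_ix_i\alpha_i=\langle\alpha,x\rangle$, equation~\eqref{eq:radial} holds with $\sum_\alpha k_\alpha E(s_\alpha x,y)$ on its right hand side. The proofs of Proposition~\ref{prop:onestep} and Theorem~\ref{thm:main} then apply with the new law of $\tau$, and give $E(x,y)=\EE\exp\langle M^\circ x,y\rangle$. As $M^\circ$ is bounded, we may expand the exponential and compare terms of degree $n$ in $y$ with~\eqref{eq:series}. This proves the formula for $f=\langle\cdot,y\rangle^n$. Such powers span the space of polynomials.
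\end{proof}

\begin{rmk}
Theorem~\ref{thm:groups} identifies R\"osler's measure $\mu_x$ as the law of $M^\circ x$. Her positivity theorem~\cite{Rosler99}, which we did not use, says that each $\mu_x$ is a probability measure. The formula above says in addition that all of them are linear images of one probability measure on matrices.
\end{rmk}

\appendix
\section{Proof of Theorem~\ref{thm:borel}}\label{app:borel}

Let $N\geq2r$, and let $S(t)$ be the top left $r\times r$ block of $w(t)$. We write $e_{ij}$ for the $r\times r$ matrix units. By~\eqref{eq:continuous}, we must show that the entries of
\[
G_N\,=\,N\theta\int_0^\infty e^{-t}\,S(t)\,dt
\]
converge jointly to independent Gamma variables of shape $\theta$ and scale one.

\subsection{Excursions of the block}
Call a row \emph{marked} if its non-zero entry lies in one of the first $r$ columns. There are always exactly $r$ marked rows.

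Suppose that $S(t)=0$. Then every marked row has index greater than $r$, and the block changes precisely when one of them is exchanged with one of the first $r$ rows. So $S$ jumps to each of the $r^2$ matrices $e_{ij}$ at rate $\theta$.

Suppose that $S(t)=e_{ij}$. Then row $i$ is marked, and the other $r-1$ marked rows have index greater than $r$. The block returns to $0$ when row $i$ is exchanged with one of the $N-2r+1$ unmarked rows of index greater than $r$. The other exchanges that alter the block are of three kinds:
\begin{itemize}
\item row $i$ with another of the first $r$ rows;
\item row $i$ with another marked row;
\item one of the first $r$ rows other than row $i$ with a marked row other than row $i$.
\end{itemize}
There are $2(r-1)+(r-1)^2=r^2-1$ of these, and we call them \emph{exceptional}. The total rate of leaving $e_{ij}$ is therefore $\rho_N=\theta(N-2r+r^2)$.

None of these rates depends on the rest of $w(t)$. Hence, if $S(0)=0$, the block has the following description up to the first exceptional exchange. For $n=1,2,\dots$, it stays at $0$ for a time $\eta_n$, and then stays at a matrix unit $c_n$ for a time $\varepsilon_n/\rho_N$. Here $\eta_n$ is exponential with rate $\theta r^2$, $c_n$ is uniform, $\varepsilon_n$ is exponential with rate one, and all are independent. Each excursion away from $0$ ends with an exceptional exchange with probability $\theta(r^2-1)/\rho_N$, independently of these variables.

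\subsection{Passage to the limit}
Fix $T>0$ and put $t_n=\eta_1+\dots+\eta_n$. The probability that $S(0)\neq0$ is at most $r^2/N$. The $n$-th excursion starts no earlier than $t_n$, and the number of $n$ with $t_n\leq T$ has mean $\theta r^2T$. So the probability of an exceptional exchange before time $T$ is $O(1/N)$.

We may therefore use the above description on all of $[0,T]$, with the same variables $(\eta_n,c_n,\varepsilon_n)$ for every $N$. As $N\to\infty$, the $n$-th excursion shrinks to the point $t_n$, and $N\theta$ times its length tends to $\varepsilon_n$. Almost surely no $t_n$ equals $T$. It follows that
\[
N\theta\int_0^Te^{-t}S(t)\,dt\;\longrightarrow\;\sum_{t_n\leq T}e^{-t_n}\,\varepsilon_n\,c_n
\]
in distribution. By stationarity, each entry of the omitted part $N\theta\int_T^\infty e^{-t}S(t)\,dt$ is non-negative with mean $\theta e^{-T}$, for every $N$. Letting $T\to\infty$, we conclude that $G_N$ converges in distribution to
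\[
G\,=\,\sum_{n\geq1}e^{-t_n}\,\varepsilon_n\,c_n .
\]

The times $t_n$ with $c_n=e_{ij}$ form a Poisson process of rate $\theta$, and these processes are independent for different $(i,j)$. So the entries of $G$ are independent. For $z\geq0$, the exponential formula for Poisson processes gives
\[
\EE\,e^{-zG_{ij}}\,=\,\exp\Big(-\theta\int_0^\infty\frac{ze^{-t}}{1+ze^{-t}}\,dt\Big)\,=\,(1+z)^{-\theta}.
\]
Thus $G_{ij}$ is Gamma of shape $\theta$, and $\beta NM_{ij}=2(G_N)_{ij}$ has the stated limit. \qed

\end{document}
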